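\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}
\title[Minimal interior faces]{Minimal interior faces: a sharp subdivision theorem for Lefschetz properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adiprasito and Yashfe showed that a subdivision of a $d$-dimensional Cohen-Macaulay complex has the almost Lefschetz property if all cells of dimension at least $d/2$ have induced boundary. We determine how far this hypothesis can be relaxed, and strengthen the conclusion. Over infinite fields of characteristic $0$ or $2$, we obtain
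\begin{compactenum}[1.]
\item A subdivision theorem asking only that the minimal interior faces of a cell of codimension $c$ have dimension at most $c$. It gives surjections as well as injections, and extends to stratified complexes that need not be Cohen-Macaulay.
\item Bounds of this kind for each individual Lefschetz map, together with examples showing that none of them can be raised by one.
\item The strong Lefschetz property, in characteristic $2$, for subdivisions with induced boundaries of complexes in which every facet lies in a top-dimensional cycle.
\item Shellable complexes whose barycentric subdivisions fail the weak Lefschetz property, answering a question from the problem list of Juhnke-Kubitzke and Mir\'o-Roig.
\end{compactenum}
\end{abstract}

\maketitle

\section{Introduction}

Subdividing a complex does nothing to its topology, but it can do a great deal for its algebra. The $h$-vector of a Cohen-Macaulay complex may be any sequence that Macaulay's theorem allows, and yet one barycentric subdivision makes it unimodal \cite{BW}. Behind such inequalities stands a Lefschetz property of the face ring, and one would like to know how much subdividing it takes to produce one.

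The first answers came one construction at a time. Kubitzke and Nevo treated barycentric subdivisions of shellable complexes \cite{KN}, Murai and Yanagawa those of Cohen-Macaulay polyhedral complexes \cite{MY}, and Athanasiadis, Brunink and Juhnke-Kubitzke the antiprism triangulations of shellable complexes \cite{ABJ}. Adiprasito and Yashfe then found a common explanation \cite[Section 9]{AY}: in dimension $d$, it is enough that every cell of dimension at least $d/2$ has induced boundary. In particular, each of these cells must receive an interior vertex.

We show that only the top-dimensional cells need one. What matters is the size of the minimal faces in the interior of a cell, and these may grow by one vertex with each step in codimension. We find the exact allowance for every degree and every power of the Lefschetz element, and then turn to the maps in the middle, which no hypothesis of this kind can control.

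\subsection{Overview}

Let $\Delta$ subdivide a Cohen-Macaulay complex of dimension $d$, let $A$ be a generic Artinian reduction of its face ring, and let $\ell$ be a generic linear form. Write $e_c$ for the largest dimension of a minimal interior face in a cell of codimension $c$. The hypothesis of \cite{AY} forces $e_c=0$ for $c\le d/2$. We prove that if
\[e_c\le c\qquad\text{for all } c<d/2,\]
then, for $i<j$, the map $\ell^{j-i}:A_i\to A_j$ is injective whenever $i+j\le d$ and surjective whenever $i+j\ge d+2$. This is a special case of Theorem~\ref{thm:main}.

The proof turns every question about injections into one about surjections, since these survive quotients and extensions. The duality that does this is set up in Section~\ref{sec:duality}. It works for any complex, and replaces $A$ by a natural quotient $B$ when the complex is not Cohen-Macaulay. The theorem itself follows in Section~\ref{sec:main}. The plan of filtering by cells and dualizing with the canonical module is that of Murai and Yanagawa, who obtained both ranges for barycentric subdivisions of Cohen-Macaulay polyhedral complexes \cite[Section 6]{MY}. The reduction to stars of interior vertices is from \cite{AY}. Our step is to use the stars of all minimal interior faces, and to set their size against the codimension.

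In Section~\ref{sec:sharp} we show that each bound of the theorem is best possible, for both of its conclusions. We also explain why a criterion deciding the matter for every single subdivision would contain the problem of generic rigidity in $\mathbb{R}^4$.

This leaves the line $i+j=d+1$, the subject of Section~\ref{sec:strong}. In characteristic $2$, these maps are known to be injective for doubly Cohen-Macaulay complexes, by Adiprasito, Papadakis and Petrotou \cite{APP}, and surjective for balls with induced boundary, see Hibi and Miyashita \cite{HM}. We extend the injections to subdivisions of complexes that are covered by their cycles. In general, however, the maps can be neither injective nor surjective, even for barycentric subdivisions. This answers \cite[Question 4.5]{JM}. Consequences for face numbers are drawn in Section~\ref{sec:applications}.

\section{Preliminaries}

Our notation mostly follows \cite{AY}. For standard facts about face rings, $h$-vectors and Cohen-Macaulay complexes we refer to \cite{Stanley}. Throughout, $\K$ is an infinite field, $\Delta$ is a finite simplicial complex of dimension $d\ge1$, and
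\[n=d+1.\]

\subsection{Complexes and their subdivisions}

We identify a face with the simplex it spans, and all homology is reduced. A \emph{homology sphere} of dimension $s-1$ is a complex in which the link of every face $F$, the empty one included, has the integral homology of a sphere of dimension $s-1-|F|$. The complex $\{\emptyset\}$ is the case $s=0$.

A \emph{ball complex} $\Sigma$ is a finite family of closed disks with disjoint interiors, its \emph{cells}, such that the boundary of a cell and the intersection of two cells are unions of cells. We count the empty set as a cell of dimension $-1$. A \emph{subdivision} of $\Sigma$ is a triangulation $\Delta$ of its union in which every cell is a subcomplex. We use the same letter for a cell and for this subcomplex. The smallest cell containing a face $F$ is its \emph{carrier}, and $F$ is an \emph{interior face} of its carrier.

\begin{defn}
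For $0\le c\le n$, let $e_c$ be the largest dimension of an inclusion-minimal interior face of a cell of dimension $d-c$.
\end{defn}

Clearly $e_c\le d-c$. The boundary of a nonempty cell $\tau$ is an induced subcomplex of $\tau$ exactly when all minimal interior faces of $\tau$ are vertices.

We use two standard properties of a triangulated disk. The link of an interior face is a homology sphere. Further, the disk is Cohen-Macaulay, so it is pure, and the facets containing a given face $F$ are connected through faces of codimension one containing $F$.

\subsection{Face rings and Lefschetz maps}

We write $\K[\Delta]$ for the face ring, and $x_F=\prod_{v\in F}x_v$. For a cell $\tau$, the ideal $\K[\tau,\partial\tau]$ of $\K[\tau]$ is spanned by the monomials whose support is an interior face of $\tau$.

Let $\Theta=(\theta_1,\ldots,\theta_n)$ and $\ell$ be generic linear forms in $\K[\Delta]$. For a finitely generated graded $\K[\Delta]$-module $M$, set $A(M)=M/\langle\Theta\rangle M$, and abbreviate $A=A(\Delta)=A(\K[\Delta])$. We always divide by all $n$ forms, even if $M$ has smaller dimension. As usual, $M(-m)$ is $M$ with all degrees raised by $m$. For $0\le a<b\le n$, let
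\[C_{a,b}(M)=\operatorname{coker}\bigl[\ell^{b-a}:A(M)_a\to A(M)_b\bigr]=\bigl(M/\langle\Theta,\ell^{b-a}\rangle M\bigr)_b.\]

\begin{lem}\label{lem:exact}
Each of the conditions $C_{a,b}(M)=0$ and $A(M)_b=0$ is preserved by quotients, finite direct sums and extensions. If it holds for one choice of linear forms $\Theta,\ell$, then it holds for a generic choice.
\end{lem}
\begin{proof}
Both functors are right exact. Both conditions say that a matrix, with entries polynomial in the coefficients of $\Theta$ and $\ell$, is surjective.
\end{proof}

In the language of \cite{AY}, a Cohen-Macaulay complex has the \emph{almost Lefschetz property} if $\ell^{j-i}:A_i\to A_j$ is injective for all $i<j$ with $i+j=d$, and the \emph{strong Lefschetz property} if the same is true for $i+j=d+1$. The \emph{weak Lefschetz property} asks that each map $\ell:A_i\to A_{i+1}$ be injective or surjective.

\subsection{The Hard Lefschetz theorem}

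As in \cite{AY}, the deep ingredient is the theorem for spheres, due to Adiprasito \cite{AHL} and to Papadakis and Petrotou \cite{PP}. For the following form, see Karu and Xiao \cite{KX}.

\begin{thm}[Hard Lefschetz]\label{thm:HL}
Let $\K$ have characteristic $0$ or $2$, and let $L$ be a homology sphere of dimension $s-1$. There are a linear system of parameters $\eta_1,\ldots,\eta_s$ and a linear form $\lambda$ such that, in $\K[L]/\langle\eta_1,\ldots,\eta_s\rangle$, multiplication by $\lambda^{s-2k}$ is a bijection from degree $k$ to degree $s-k$ for all $k\le s/2$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} uses the characteristic only through this statement. It therefore holds in odd characteristic whenever the links that occur satisfy the conclusion of Theorem~\ref{thm:HL}, which is the input that \cite{AY} takes from \cite{AHL}. We prove nothing new about spheres. Our homology spheres are integral because rational ones can behave differently, see \cite[Appendix B]{AH}.
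\end{rem}

\section{Local cycles and what they detect}\label{sec:duality}

We need the canonical module of $\K[\Delta]$ in a concrete form. Its description by local homology goes back to Hochster and Gr\"abe \cite{Graebe}, and the pairing below is the localization formula familiar from Brion's work on fans \cite{Brion}. We include proofs, as they are short and need no assumption on $\Delta$.

\subsection{The module of local cycles}

Order the vertices of $\Delta$. The signs of the simplicial boundary map, together with the restrictions $\K[G]\to\K[H]$, define a map of $\K[\Delta]$-modules. We denote its kernel by
\[\omega=\omega(\Delta)=\ker\Bigl[\partial:\bigoplus_{G\in\Delta^{(d)}}\K[G]\longrightarrow\bigoplus_{H\in\Delta^{(d-1)}}\K[H]\Bigr].\]
For a face $F$, let $Z(F)$ be the space of $d$-chains that are supported on faces containing $F$, and whose boundary involves no face containing $F$. It is isomorphic to $H_{d-|F|}(\lk_F\Delta;\K)$. Sorting by monomials, we get
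\[\omega=\bigoplus_{\operatorname{supp}\alpha\in\Delta}x^\alpha\cdot Z(\operatorname{supp}\alpha).\]
Multiplication is given by the maps $Z(F)\to Z(F')$, for $F\subset F'$, which delete the $d$-faces not containing $F'$. In particular $\omega_0=H_d(\Delta;\K)$.

\subsection{The pairing}

Let $p_v\in\K^n$ be the vector of coefficients of $x_v$ in $\Theta$. By genericity, any $n$ of these vectors are linearly independent. The ring $T$ of polynomial functions on $\K^n$ acts on $\K[\Delta]$, the $k$-th coordinate acting as $\theta_k$. For a $d$-face $G$, the resulting map $T\to\K[G]$ is an isomorphism. It identifies the $x_v$, $v\in G$, with the coordinates for the basis $(p_v)_{v\in G}$. Let $\det_G$ be the determinant of this basis. For $f\in\K[\Delta]$ and any $w=(w_G)\in\bigoplus_G\K[G]$, we define a rational function on $\K^n$ by
\[\langle f,w\rangle=\sum_{G\in\Delta^{(d)}}\frac{f|_G\cdot w_G}{\det_G\cdot x_G}.\]
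It has degree $\deg f+\deg w-n$, is $T$-bilinear, and satisfies $\langle gf,w\rangle=\langle f,gw\rangle$.

\begin{prop}\label{prop:dual}
The map $w\mapsto\langle\,\cdot\,,w\rangle$ is a bijection from $\omega$ to $\operatorname{Hom}_T(\K[\Delta],T)$.
\end{prop}
\begin{proof}
We have $\langle x_G,w\rangle=w_G/\det_G$, so $w$ is determined by its functional. Given $\varphi\in\operatorname{Hom}_T(\K[\Delta],T)$, set $w_G=\det_G\cdot\varphi(x_G)$. Then $\varphi-\langle\,\cdot\,,w\rangle$ vanishes on the ideal $\bigoplus_GTx_G$. The quotient by this ideal is the face ring of the $(d-1)$-skeleton, which is a torsion $T$-module. Hence $\varphi=\langle\,\cdot\,,w\rangle$.

It remains to see that $\langle\,\cdot\,,w\rangle$ takes polynomial values exactly when $\partial w=0$. For a $(d-1)$-face $H$, let $\lambda_H(y)=\det(y,(p_u)_{u\in H})$. These forms define distinct hyperplanes. If $v$ is the $k$-th vertex of $G=H\cup\{v\}$, then Cramer's rule gives $\det_G\cdot x_v=(-1)^{k-1}\lambda_H$ in $\K[G]$. So $\langle f,w\rangle$ has at most simple poles, all along these hyperplanes. On the hyperplane $\lambda_H=0$, the functions $f|_G$ and $x_H|_G$ do not depend on $G\supset H$. Therefore $\lambda_H\langle f,w\rangle$ restricts there to
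\[\frac{f|_H}{x_H}\cdot(\partial w)_H.\]
This vanishes for all $f$ if and only if $(\partial w)_H=0$.
\end{proof}

\subsection{\texorpdfstring{The algebra $B(\Delta)$}{The algebra B}}

In complementary degrees the pairing takes values in $\K$. It vanishes if either argument is a multiple of some $\theta_k$, as $T$ is zero in negative degrees. We obtain pairings
\begin{equation}\label{eq:pairing}
A_i\times A(\omega)_{n-i}\longrightarrow\K .
\end{equation}

\begin{defn}
The left kernels of \eqref{eq:pairing} form an ideal $J$ of $A$. We set $B=B(\Delta)=A/J$.
\end{defn}

If $\Gamma\subset\Delta$ is a subcomplex of dimension $d$, then $\omega(\Gamma)\subset\omega(\Delta)$, compatibly with the pairings. Hence restriction induces a map $B(\Delta)\to B(\Gamma)$. The next proposition shows, among other things, that $B$ extends the algebra of the same name that \cite{AY} attaches to a closed orientable manifold. We write $\beta_k=\dim H_k(\Delta;\K)$.

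\begin{prop}\label{prop:B}
Let $0\le i<j\le n$.
\begin{enumerate}
\item If $C_{n-j,n-i}(\omega)=0$, then $\ell^{j-i}:B_i\to B_j$ is injective.
\item If $\Delta$ is Cohen-Macaulay, then $B=A$, and the kernel of $\ell^{j-i}:A_i\to A_j$ is dual to $C_{n-j,n-i}(\omega)$.
\item If $\Delta$ is Buchsbaum, then $J_i$ is the kernel of $A_i\to\bigoplus_vA(\st_v\Delta)_i$, and
\[\dim B_i=h_i(\Delta)+\binom ni\sum_{k=0}^{i-1}(-1)^{i-k}\beta_k,\qquad \dim B_n=\beta_d.\]
\end{enumerate}
\end{prop}
\begin{proof}
Suppose $u\in A_i$ and $\ell^{j-i}u\in J$. Then $u$ is orthogonal to $\ell^{j-i}A(\omega)_{n-j}$. Under the assumption of (1) this is all of $A(\omega)_{n-i}$, so $u\in J$.

If $\Delta$ is Cohen-Macaulay, then $\K[\Delta]$ has a homogeneous basis over $T$, and Proposition~\ref{prop:dual} provides the dual basis of $\omega$. So \eqref{eq:pairing} is perfect, which gives (2).

For (3), note that $\omega_{n-i}$ is spanned by elements $x^\alpha z$ with $\alpha\neq0$, and such an element lies in $\omega(\st_v\Delta)$ for any $v\in\operatorname{supp}\alpha$. Thus $u\in J_i$ if and only if $u$ vanishes in every $B(\st_v\Delta)$. The stars are Cohen-Macaulay of dimension $d$, so $B(\st_v\Delta)=A(\st_v\Delta)$. Now the partition of unity theorem and Schenzel's formula \cite[Sections 5 and 6]{AY} state that this kernel has dimension $\binom ni\beta_{i-1}$, and that $\dim A_i=h_i+\binom ni\sum_{k=0}^{i-2}(-1)^{i-k}\beta_k$. Finally, $\langle x_G,\mu\rangle=\mu_G/\det_G$ for a $d$-cycle $\mu$, so $B_n$ is dual to $\omega_0$.
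\end{proof}

The numbers in (3) form the $h''$-vector of $\Delta$, see \cite{NS}.

\section{Stratifications \& the subdivision theorem}\label{sec:main}

We can now state the main result.

\begin{thm}[the subdivision theorem]\label{thm:main}
Let $\K$ have characteristic $0$ or $2$, and let $\Delta$ be a subdivision of any ball complex of dimension $d$. Let $0\le i<j\le n$, and suppose that
\begin{equation}\label{eq:bounds}
e_0\le d-i-j\qquad\text{and}\qquad e_c\le d-2i-1+c\quad\text{for }1\le c\le i.\tag{$*$}
\end{equation}
Then, for generic $\Theta$ and $\ell$,
\begin{enumerate}
\item $\ell^{j-i}:B_i\to B_j$ is injective, and
\item $\ell^{j-i}:A_{n-j}\to A_{n-i}$ is surjective.
\end{enumerate}
The same is true for every stratified complex in the sense of Definition~\ref{def:strat}.
\end{thm}

If $i<j$ and $i+j\le d$, then $2i\le d-1$. So one hypothesis serves all these maps at once.

\begin{cor}\label{cor:main}
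In the setting of the theorem, suppose $e_c\le c$ for all $c<d/2$. Then $\ell^{j-i}:B_i\to B_j$ is injective for $i+j\le d$ and surjective for $i+j\ge d+2$. In particular, if $\Delta$ is Cohen-Macaulay, then it has the almost Lefschetz property, and for odd $d$ also the weak Lefschetz property.
\end{cor}

This contains the subdivision theorem of \cite{AY}, which is stated there for $i+j=d-1$ and argued for $i+j=d$. The proof takes three steps:
\begin{enumerate}
\item Local cycles are constant along the interior of a cell.
\item The star of a face with spherical link has surjective Lefschetz maps, in a range that depends on its size and codimension.
\item Both $\K[\Delta]$ and $\omega$ are assembled from quotients of such stars.
\end{enumerate}

\subsection{Stratified complexes}

Very little about the cells is needed. They do not even have to be contractible.

\begin{defn}\label{def:strat}
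A \emph{stratification} of $\Delta$ is a chain of subcomplexes
\[\Delta=\Delta_0\supset\Delta_1\supset\ldots\supset\Delta_n=\{\emptyset\}\supset\Delta_{n+1}=\emptyset\]
such that for each $c$, and all faces $F\subset F'$ of the \emph{stratum} $\Delta_c\setminus\Delta_{c+1}$,
\begin{enumerate}
\item $\lk_F\Delta_c$ is a homology sphere of dimension $d-c-|F|$, and
\item the map $Z(F)\to Z(F')$ is surjective.
\end{enumerate}
We let $e_c$ be the largest dimension of a minimal face of this stratum, or $-\infty$ if the stratum is empty.
\end{defn}

Suppose $\Delta$ subdivides $\Sigma$. For a cell $\tau$, let $Z_\Sigma(\tau)$ be the space of cellular $d$-chains that are supported on cells containing $\tau$, and whose boundary involves no cell containing $\tau$.

\begin{lem}\label{lem:constant}
For the faces $F$ with carrier $\tau$ there are isomorphisms $Z_\Sigma(\tau)\simeq Z(F)$, compatible with the maps $Z(F)\to Z(F')$. Consequently, the subdivisions $\Delta_c$ of the $(d-c)$-skeleta of $\Sigma$ form a stratification, and the two definitions of $e_c$ agree.
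\end{lem}
\begin{proof}
A cell has a top-dimensional simplex containing $F$ if and only if it contains $\tau$. For an oriented $d$-cell $\sigma\supset\tau$, let $[\sigma]_F$ be the part of its fundamental chain on the faces containing $F$. These chains are nonzero and have disjoint supports.

Let $z\in Z(F)$. The $d$-faces of $\sigma$ containing $F$ are connected through $(d-1)$-faces that contain $F$ and are interior to $\sigma$. Each of these lies in just two $d$-faces of $\Delta$. It follows that $z=\sum_{\sigma\supset\tau}z_\sigma[\sigma]_F$ for some scalars $z_\sigma$. For a chain of this form, the remaining conditions defining $Z(F)$ come from the $(d-1)$-faces $H\supset F$ carried by $(d-1)$-cells $\rho\supset\tau$. The coefficient of $H$ in $\partial z$ is, up to sign, the coefficient of $\rho$ in the cellular boundary of $\sum z_\sigma\sigma$. Since every such $\rho$ occurs, $z\mapsto\sum z_\sigma\sigma$ is the required isomorphism.

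Comparable faces of $\Delta_c\setminus\Delta_{c+1}$ have the same carrier $\tau$, and their links in $\Delta_c$ are their links in the disk $\tau$. This gives the remaining claims.
\end{proof}

\subsection{Stars of faces}

Here the codimension enters. A star of lower dimension uses up fewer parameters, and a spare one can play the role of the Lefschetz element.

\begin{lem}[the star lemma]\label{lem:star}
Let $\K$ have characteristic $0$ or $2$. Let $F\ast L$ be a subcomplex of $\Delta$ of dimension $d-c$, where $F$ is a simplex with $m$ vertices and $L$ is a homology sphere. Set $M=\K[F\ast L](-m)$.
\begin{enumerate}
\item If $c=0$ and $a+b\ge n+m$, then $C_{a,b}(M)=0$.
\item If $c\ge1$ and $2b>n-c+m$, then $A(M)_b=0$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:exact} it suffices to exhibit one good choice of forms. The sphere $L$ has dimension $s-1$, where $s=n-c-m$. As the first $m+s$ forms of $\Theta$, take the variables of $F$ and the parameters $\eta_1,\ldots,\eta_s$ of Theorem~\ref{thm:HL}. The quotient of $M$ by these is $D(-m)$, where $D=\K[L]/\langle\eta_1,\ldots,\eta_s\rangle$.

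The map $\lambda^{q-p}:D_p\to D_q$ is surjective whenever $p\le q$ and $p+q\ge s$. Indeed, either $q>s$ and the target is zero, or the bijection $D_{s-q}\to D_q$ factors through it. For (1), take $\ell=\lambda$ and $(p,q)=(a-m,b-m)$. For (2), take $\theta_{m+s+1}=\lambda$ and $(p,q)=(b-m-1,b-m)$. In both cases the assumption says precisely that $p+q\ge s$.
\end{proof}

\subsection{Proof of the theorem}

Let $M$ be either $\K[\Delta]$ or $\omega$. Let $M^c$ be the sum of the fine graded pieces of $M$ whose support is not in $\Delta_{c+1}$. This defines submodules
\[0=M^{-1}\subset M^0\subset\ldots\subset M^n=M.\]
The \emph{layer} $M^c/M^{c-1}$ consists of the pieces with support in $\Delta_c\setminus\Delta_{c+1}$.

\begin{lem}\label{lem:layer}
The layer $M^c/M^{c-1}$ is a quotient of a finite direct sum of modules $\K[\st_F\Delta_c](-|F|)$, where each $F$ is a minimal face of $\Delta_c\setminus\Delta_{c+1}$.
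\end{lem}
\begin{proof}
Consider $M=\omega$ and an element $x^\alpha z'$ with support $F'$ in the stratum. Choose a minimal face $F\subset F'$ of the stratum, and lift $z'$ to $z\in Z(F)$. Then $x^\alpha z'$ is a monomial multiple of $x_Fz$. So the elements $x_Fz$ generate the layer. A monomial with support $H$ kills $x_Fz$ in the layer unless $F\cup H\in\Delta_c$. Hence the submodule generated by $x_Fz$ is a quotient of $\K[\st_F\Delta_c](-|F|)$. For $M=\K[\Delta]$ the argument is the same, with each $Z(F)$ replaced by $\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:constant} it is enough to treat a stratified complex. For $c>i$ we have $e_c\le d-c\le d-2i-1+c$, so the second inequality of \eqref{eq:bounds} holds for all $c\ge1$. Set $a=n-j$ and $b=n-i$.

Let $F$ be a minimal face of the $c$-th stratum, with $m\le e_c+1$ vertices. Its star in $\Delta_c$ is the join of $F$ with a homology sphere, and has dimension $d-c$. If $c=0$, then $m\le n-i-j=a+b-n$. If $c\ge1$, then $m\le n-2i-1+c$, that is, $2b>n-c+m$. Lemmas~\ref{lem:exact}, \ref{lem:star} and \ref{lem:layer} therefore give
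\begin{equation}\label{eq:vanish}
C_{n-j,n-i}(M^0)=0\qquad\text{and}\qquad A(M/M^0)_{n-i}=0,
\end{equation}
and so $C_{n-j,n-i}(M)=0$. For $M=\K[\Delta]$ this is claim (2). For $M=\omega$ it gives claim (1), by Proposition~\ref{prop:B}.
\end{proof}

For later use, note that the second half of \eqref{eq:vanish} does not involve the bound on $e_0$.

\section{Why the bounds cannot be improved}\label{sec:sharp}

In the first two parts of this section the characteristic of $\K$ is arbitrary.

\subsection{A local criterion}

Passing to layers may look wasteful. In fact nothing is lost, provided we ask for the Lefschetz property of all stars at once.

\begin{prop}\label{prop:local}
Let $\Delta$ subdivide a Cohen-Macaulay simplicial complex $\Sigma$, and let $0\le i<j\le n$. The following are equivalent.
\begin{enumerate}
\item For every face $\rho$ of $\Sigma$, the empty one included, the subdivision $\Gamma$ of $\st_\rho\Sigma$ has an injective map $\ell^{j-i}:A(\Gamma)_i\to A(\Gamma)_j$.
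\item For every face $\tau$ of $\Sigma$ with $Z_\Sigma(\tau)\ne0$, we have $C_{n-j,n-i}(\K[\tau,\partial\tau])=0$.
\end{enumerate}
More precisely, if (2) fails at $\tau$, then (1) fails at $\rho=\tau$.
\end{prop}
\begin{proof}
Each $\Gamma$ is Cohen-Macaulay of dimension $d$. By Proposition~\ref{prop:B}, condition (1) says that $C_{n-j,n-i}(\omega(\Gamma))=0$. By Lemma~\ref{lem:constant}, the layers of $\omega(\Gamma)$ are direct sums of the modules $\K[\tau,\partial\tau]\otimes Z_{\st_\rho\Sigma}(\tau)$. Since $Z_{\st_\rho\Sigma}(\tau)\subset Z_\Sigma(\tau)$, we see that (2) implies (1).

Now suppose that a face $\tau$ of the star misses a vertex $v$ of $\rho$. Every facet $\sigma\supset\tau$ of the star is the only one containing $\sigma\setminus\{v\}$, so $Z_{\st_\rho\Sigma}(\tau)=0$. Thus $\omega(\Gamma)$ lives on faces whose carrier contains $\rho$. Dividing out the pieces with strictly larger carrier leaves $\K[\rho,\partial\rho]\otimes Z_\Sigma(\rho)$. As this is a quotient of $\omega(\Gamma)$, the converse follows from Lemma~\ref{lem:exact}.
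\end{proof}

\subsection{One vertex too many}

\begin{thm}[sharpness]\label{thm:sharp}
Let $0\le c\le i<j$ and $i+j\le d$. For each of the two conclusions of Theorem~\ref{thm:main}, there is a subdivision of a shellable simplicial complex of dimension $d$ for which $e_c$ exceeds its bound in \eqref{eq:bounds} by exactly one, all other inequalities of \eqref{eq:bounds} hold, and the conclusion fails.
\end{thm}
\begin{proof}
We build one subdivided simplex with a single bad face, and then glue copies of it. Put
\[(m,s)=\begin{cases}(n-i-j+1,\ i+j-1)&\text{if }c=0,\\ (n-2i+c,\ 2(i-c))&\text{if }c\ge1.\end{cases}\]
Then $m+s=n-c$, and a face with $m$ vertices exceeds the bound on $e_c$ by one.

\subsubsection*{The subdivided simplex}
In a simplex $V$ with $n$ vertices choose a face $\tau=E\sqcup P$ with $|E|=m-1$ and $|P|=s+1$. Take the barycentric subdivision of $\partial P$. If $s\ge2$, replace one of its facets by a Schlegel diagram of the cyclic $s$-polytope on a set $W$ of $n+2$ vertices. Call the resulting sphere $S$. For $s\ge2$, it contains every subset of $W$ of size at most $s/2$.

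Subdivide $P$ as a cone $v\ast S$, and $\tau$ as $F\ast S$, where $F=E\cup\{v\}$. Subdivide the faces of $V$ not contained in $\tau$, by increasing dimension, as cones over their boundaries.

In these last faces, and in the nonempty faces of $P$, all minimal interior faces are vertices. Hence the minimal interior faces in any face of $\tau$ have at most $m$ vertices, and that of $\tau$ itself is $F$. A proper face of $\tau$ has codimension $c'>c$, where \eqref{eq:bounds} permits $n-2i-1+c'\ge m$ vertices. So $\tau$ is the only face violating \eqref{eq:bounds}.

\subsubsection*{The bad face}
We have $\K[\tau,\partial\tau]\simeq\K[F\ast S](-m)$, and claim that
\begin{equation}\label{eq:bad}
C_{n-j,n-i}(\K[\tau,\partial\tau])\ne0.
\end{equation}

If $c\ge1$, then $n-i-m=s/2$. The claim is clear for $s=0$. Otherwise $\K[F\ast S]$ maps onto the polynomial ring on $W$, truncated above degree $s/2$. This ring has $n+2$ variables, so it remains nonzero in degree $s/2$ after we divide by the $n+1$ forms $\Theta,\ell$.

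If $c=0$, then $F\ast S$ is Cohen-Macaulay of dimension $d$, with the $h$-vector of $S$. The source of the map in question has dimension $h_{i-1}(S)$, and its target has dimension $h_{j-1}(S)=h_i(S)$. The target is larger. This is trivial for $i=0$. For $1\le i\le s/2$, the $h$-polynomial of the connected sum $S$ is the sum of an Eulerian polynomial and the $h$-polynomial of a cyclic polytope, minus $1+t^s$. The coefficients of both summands increase strictly up to degree $s/2$. This proves \eqref{eq:bad}.

\subsubsection*{Gluing}
For each $u\in V$ take $N_u$ points of color $u$, and let $\Sigma$ be the join of these $n$ sets. It is shellable. Subdivide each face of $\Sigma$ in the same way as its set of colors. The numbers $e_0,\ldots,e_n$ are then those of $V$.

First take $N_u=1$ for $u\in\tau$ and $N_u=2$ otherwise. Then $\Sigma=\st_\tau\Sigma$, and the link of $\tau$ is a sphere, so $Z_\Sigma(\tau)\ne0$. By \eqref{eq:bad} and Proposition~\ref{prop:local}, conclusion (1) fails.

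Next take all $N_u$ equal to a large number $N$. Let $M$ be the face ring of the part of $\Delta$ subdividing the faces with colors in $\tau$. It is a quotient of $\K[\Delta]$. It contains an ideal $I$ that is a direct sum of $N^{n-c}$ copies of $\K[\tau,\partial\tau]$, and $M/I$ has dimension $O(N^{n-c-1})$ in each fixed degree. With $(a,b)=(n-j,n-i)$, the space $C_{a,b}(M)$ is the cokernel of a map $(M_{b-1})^{n}\oplus M_a\to M_b$. Comparing with its restriction to $I$, we find
\begin{align*}
\dim C_{a,b}(M)&\ge\dim C_{a,b}(I)-n\dim(M/I)_{b-1}-\dim(M/I)_a\\
&\ge N^{n-c}-O(N^{n-c-1}).
\end{align*}
This is positive for large $N$, so conclusion (2) fails.
\end{proof}

\subsection{A further remark on rigidity}

Theorem~\ref{thm:sharp} does not say that every subdivision violating \eqref{eq:bounds} is bad. We have no combinatorial test for an individual subdivision, and the following example shows what such a test would have to do.

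\begin{example}
Let $\K=\mathbb{R}$ and let $X$ be any graph. Place it in the boundary $S$ of a cyclic $4$-polytope, and let $F$ be a disjoint edge. In $F\ast S$, perform stellar subdivisions, by decreasing dimension, at all faces $F\cup H$ with $H\in S\setminus X$. The result is a $5$-ball $\Delta$. Its interior faces without new vertices are the $F\cup H$ with $H\in X$.

By Lemma~\ref{lem:constant}, applied with a single $5$-cell, $\omega\simeq\K[\Delta,\partial\Delta]$. Let $I$ be the submodule generated by the new vertices, so that $\omega/I\simeq\K[F\ast X](-2)$. The star lemma gives $C_{a,b}(I)=0$ for $a+b=7$, and hence $C_{a,b}(\omega)\simeq C_{a,b}(\omega/I)$. After eliminating the two variables of $F$, we see that this space vanishes for $b=5,6$, while for $b=4$ it is the degree two part of $\K[X]$ modulo five generic linear forms. The latter is dual to the space of stresses of a generic framework of $X$ in $\mathbb{R}^4$ \cite{Lee}. By Proposition~\ref{prop:B}, the ball $\Delta$ has the almost Lefschetz property if and only if $X$ is generically stress-free in $\mathbb{R}^4$.
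\end{example}

\section{The strong Lefschetz property}\label{sec:strong}

We come to the maps with $i+j=n$. Here \eqref{eq:bounds} would ask for $e_0\le-1$, which never holds. The topology of $\Delta$ can make up for this, and we shall see that some additional assumption is needed.

\subsection{Complexes covered by cycles}

For a $d$-cycle $\mu$, the functional $\langle\,\cdot\,,\mu\rangle$ on $A_n$ is the usual degree map, determined by $x_G\mapsto\mu_G/\det_G$. Let $B_\mu$ be the quotient of $A$ by the radical of the pairings $A_k\times A_{n-k}\to\K$, $(f,g)\mapsto\langle fg,\mu\rangle$. We use the following theorem of Adiprasito, Papadakis and Petrotou \cite{APP}, see also \cite[Theorem 1.2]{LS}.

\begin{thm}[Hard Lefschetz for cycles]\label{thm:cycles}
Let $\K$ have characteristic $2$, and let $\mu$ be a nonzero $d$-cycle of $\Delta$ with coefficients in $\mathbb{F}_2$. For generic $\Theta,\ell$ and all $k\le n/2$, the map $\ell^{n-2k}:(B_\mu)_k\to(B_\mu)_{n-k}$ is bijective.
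\end{thm}

We say that $\Delta$ is \emph{covered by cycles} if each $d$-face occurs in a $d$-cycle over $\mathbb{F}_2$. Among Cohen-Macaulay complexes over $\mathbb{F}_2$, these are the uniformly Cohen-Macaulay complexes of Matsuoka and Murai \cite{MM}. They need not be doubly Cohen-Macaulay: consider two $d$-spheres glued along a $(d-1)$-face.

\begin{thm}\label{thm:strong}
Let $\K$ have characteristic $2$, and let $\Delta$ be stratified. For $i\le d/2$, consider the bilinear map
\[Q_i:B_i\times B_i\to B_n,\qquad Q_i(u,f)=\ell^{n-2i}uf.\]
\begin{enumerate}
\item If $\Delta$ is covered by cycles and $e_c\le d-2i-1+c$ for $1\le c\le i$, then $Q_i$ is nondegenerate. In particular, $\ell^{n-2i}:B_i\to B_{n-i}$ is injective.
\item If $d\ge2$, $e_0=0$ and $Q_1$ is nondegenerate, then $\Delta$ is covered by cycles.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), let $F\notin\Delta_1$. Then $Z(F)$ is one-dimensional, and it is spanned by the restriction of any cycle through a $d$-face containing $F$. So the first layer $\omega^0$ lies in the submodule generated by the cycles over $\mathbb{F}_2$. By the second half of \eqref{eq:vanish}, the space $A(\omega)_{n-i}$ is therefore spanned by elements $g\mu$, where $g\in A_{n-i}$ and $\mu$ is such a cycle.

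Suppose $u\in A_i$ satisfies $Q_i(u,f)=0$ for all $f$. Then $\ell^{n-2i}u$ vanishes in every $B_\mu$, and by Theorem~\ref{thm:cycles} so does $u$. This means that $\langle u,g\mu\rangle=0$ for all $g$ and $\mu$, so $u=0$ in $B$.

For (2), suppose a $d$-face $G$ lies in no cycle over $\mathbb{F}_2$, and hence in no cycle over $\K$. Since $e_0=0$, it has a vertex $v\notin\Delta_1$. A nonzero element of $Z(v)$ involves every $d$-face containing $v$, so $x_v\mu=0$ for all cycles $\mu$. It follows that $x_vB_{n-1}=0$. But $x_v\ne0$ in $B$. Indeed, $\st_v\Delta$ is Cohen-Macaulay of dimension $d$, so $B$ maps to $A(\st_v\Delta)$. There $x_v$ is nonzero, because $\Theta$ is generic and the star has more than $n$ vertices. Thus $Q_1$ is degenerate.
\end{proof}

\begin{cor}\label{cor:strong}
Let $\Delta$ be a subdivision that is Cohen-Macaulay over $\mathbb{F}_2$ and covered by cycles, with $e_c\le c-1$ for $1\le c\le d/2$. Then $\Delta$ has the strong Lefschetz property in characteristics $0$ and $2$.
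\end{cor}
\begin{proof}
Characteristic $2$ is covered by the theorem. The complex is also Cohen-Macaulay in characteristic $0$. In both cases, injectivity means that $C_{i,n-i}(\K[\Delta])$ has the smallest possible dimension $h_{n-i}-h_i$. This space is the cokernel of a matrix of integer polynomials in the coefficients of $\Theta$ and $\ell$, whose generic rank in characteristic $0$ is at least its generic rank in characteristic $2$.
\end{proof}

The corollary puts no condition on the top-dimensional cells, and its bounds hold under the hypothesis of \cite{AY}. Under that hypothesis, for $d\ge2$ and in characteristic $2$, Theorem~\ref{thm:strong} says that all $Q_i$ are nondegenerate if and only if $\Delta$ is covered by cycles.

\subsection{The word ``almost'' cannot be dropped}

The middle maps are injective for the complexes above, and surjective for balls with induced boundary. One might hope that they always have maximal rank, at least for barycentric subdivisions, where every minimal interior face of a nonempty cell is a vertex. But the two behaviors can occur in different parts of one complex.

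\begin{thm}\label{thm:counter}
For every $d\ge2$ there is a shellable simplicial complex of dimension $d$ on $d+4$ vertices whose barycentric subdivision has the following property. Over any field, for every linear system of parameters, every linear form $\ell$ and every $1\le i\le d/2$, the map
\[\ell^{n-2i}:A_i\to A_{n-i}\]
is neither injective nor surjective. In particular, the weak Lefschetz property fails if $d$ is even.
\end{thm}
\begin{proof}
Let $\Sigma'$ consist of two copies of the boundary of a $(d+1)$-simplex, glued along a common facet, which we keep. Obtain $\Sigma$ by attaching one more $d$-simplex along a single $(d-1)$-face. Both complexes are shellable. Their barycentric subdivisions $\Delta'\subset\Delta$ are thus Cohen-Macaulay of dimension $d$, and we have an exact sequence
\[0\to I\to A(\Delta)\to A(\Delta')\to0\]
in which the ideal $I$ has Hilbert function $h(\Delta)-h(\Delta')$.

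The barycentric subdivision of a simplex with $r$ vertices has $h$-polynomial $E_r(t)=\sum_kE(r,k)t^k$, where $E(r,k)$ counts the permutations of $r$ letters with $k$ descents. These numbers satisfy $E(r,k)=E(r,r-1-k)$, increase strictly for $0\le k\le(r-1)/2$, and obey
\[E(r,k)=(k+1)E(r-1,k)+(r-k)E(r-1,k-1).\]

By inclusion and exclusion, $\Delta'$ has $h$-polynomial $2E_{n+1}(t)-E_n(t)$. Therefore
\[h_{n-i}(\Delta')-h_i(\Delta')=E(n,i)-E(n,i-1)>0.\]
So our map is not surjective on the quotient $A(\Delta')$, and hence not on $A(\Delta)$.

In the same way, $I$ has Hilbert series $E_n(t)-(1-t)E_{n-1}(t)$. With $a_k=E(n-1,k)$, the recurrence gives $\dim I_k=ka_k+(n-k+1)a_{k-1}$. Using $a_k=a_{n-2-k}$, we obtain
\[\dim I_i-\dim I_{n-i}=i(a_i-a_{i-2})+(n-2i)(a_{i-1}-a_{i-2}).\]
This is positive, since $a_i\ge a_{i-1}>a_{i-2}$ and $n>2i$. So the map has a kernel already on $I$.
\end{proof}

For $d=2$ the complex $\Sigma$ has eight triangles, and the $h$-vector of $\Delta$ splits as $(1,22,23,2)=(1,18,21,2)+(0,4,2,0)$.

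Together with Corollary~\ref{cor:main}, this settles \cite[Question 4.5]{JM} dimension by dimension. In characteristics $0$ and $2$, the barycentric subdivisions of all Cohen-Macaulay ball complexes of dimension $d\ge1$ have the weak Lefschetz property if and only if $d$ is odd.

\section{Applications: Face numbers and coarse subdivisions}\label{sec:applications}

Athanasiadis showed that certain triangulations of Cohen-Macaulay simplicial complexes, called theta unimodal, have $h$-polynomials that split into three symmetric unimodal parts \cite[Section 3]{Ath}. His condition concerns every face of the original complex. We obtain the same splitting with no condition on cells of dimension at most $d/2$, and beyond the Cohen-Macaulay case.

\begin{cor}\label{cor:numbers}
Let $\K$ have characteristic $0$ or $2$, and let $\Delta$ be a subdivision, or a stratified complex, with $e_c\le c$ for all $c<d/2$. Set $b_k=\dim B_k$. Then $\sum_kb_kt^k$ is a sum of three symmetric unimodal polynomials with nonnegative coefficients and centers $d/2$, $(d+1)/2$ and $(d+2)/2$. In particular it is unimodal. Moreover,
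\[(b_0,\ b_1-b_0,\ \ldots,\ b_{\lfloor n/2\rfloor}-b_{\lfloor n/2\rfloor-1})\]
is the Hilbert function of an algebra generated in degree one. This applies to the $h$-vector if $\Delta$ is Cohen-Macaulay, and to the $h''$-vector if $\Delta$ is Buchsbaum.
\end{cor}
\begin{proof}
Decompose $B$ into cyclic graded $\K[\ell]$-modules, and consider a summand that occupies the degrees $p,\ldots,q$. Then $B_p\to B_{q+1}$ is not injective, and $B_{p-1}\to B_q$ is not surjective. Corollary~\ref{cor:main} forces $d\le p+q\le d+2$, and we group the summands by the value of $p+q$. The same corollary shows that $b_k\le b_{k+1}$ for $2k<d$ and $b_k\ge b_{k+1}$ for $2k>d$, and that the displayed sequence is the Hilbert function of $B/\langle\ell\rangle$ truncated above degree $\lfloor n/2\rfloor$. The last sentence is Proposition~\ref{prop:B}.
\end{proof}

We end with two situations in which the hypothesis of induced boundaries fails. The characteristic is again $0$ or $2$.

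\begin{example}
Suppose the boundary of every cell is subdivided as a flag complex. A minimal interior face of $\tau$ is a vertex or a minimal nonface of $\partial\tau$, so $e_c\le1$ for all $c$. Theorem~\ref{thm:main} gives injections for $i+j\le d-1$ and surjections for $i+j\ge d+3$. If the $d$-cells have induced boundary, then all of Corollary~\ref{cor:main} applies.

The first of these conclusions needs no new vertices at all. In the standard triangulation of a finite subcomplex of the cubical grid, the only minimal interior face of a cube is its main diagonal, so again $e_c\le1$.
\end{example}

\begin{example}
Let $\Delta$ be obtained by identifying the boundaries of several compact $d$-manifolds, and let it be triangulated so that the common boundary $\Gamma$ is an induced subcomplex. Set $\Delta_1=\Gamma$ and $\Delta_2=\{\emptyset\}$. Along each stratum the space $Z(F)$ is locally constant, by the argument of Lemma~\ref{lem:constant}. So this is a stratification, with $e_0=e_1=0$. Corollaries~\ref{cor:main} and \ref{cor:numbers} apply, whatever the topology of the pieces, and without presenting $\Delta$ as a subdivision of a coarser complex.
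\end{example}

{\small
\begin{thebibliography}{ABJ20}

\bibitem[Adi18]{AHL} K.~Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

\bibitem[AH26]{AH} K.~Adiprasito and J.~Hakavuori, \emph{Of links and rings}, arXiv:2612.37506.

\bibitem[APP21]{APP} K.~Adiprasito, S.~A.~Papadakis and V.~Petrotou, \emph{Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles}, arXiv:2101.07245.

\bibitem[AY21]{AY} K.~Adiprasito and G.~Yashfe, \emph{The partition complex: an invitation to combinatorial commutative algebra}, Surveys in Combinatorics 2021, London Math. Soc. Lecture Note Ser. 470; arXiv:2008.01044.

\bibitem[Ath22]{Ath} C.~A.~Athanasiadis, \emph{Triangulations of simplicial complexes and theta polynomials}, arXiv:2209.01674.

\bibitem[ABJ20]{ABJ} C.~A.~Athanasiadis, J.-M.~Brunink and M.~Juhnke-Kubitzke, \emph{Combinatorics of antiprism triangulations}, arXiv:2006.10789.

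\bibitem[BW08]{BW} F.~Brenti and V.~Welker, \emph{$f$-vectors of barycentric subdivisions}, Math. Z. \textbf{259} (2008), 849--865.

\bibitem[Bri97]{Brion} M.~Brion, \emph{The structure of the polytope algebra}, Tohoku Math. J. \textbf{49} (1997), 1--32.

\bibitem[Gr\"a84]{Graebe} H.-G.~Gr\"abe, \emph{The canonical module of a Stanley-Reisner ring}, J. Algebra \textbf{86} (1984), 272--281.

\bibitem[HM26]{HM} T.~Hibi and S.~Miyashita, \emph{Standard graded nearly Gorenstein Ehrhart rings have unimodal $h$-vectors}, arXiv:2611.31151.

\bibitem[JM23]{JM} M.~Juhnke-Kubitzke and R.~M.~Mir\'o-Roig, \emph{List of problems}, arXiv:2311.03081.

\bibitem[KX23]{KX} K.~Karu and E.~Xiao, \emph{On the anisotropy theorem of Papadakis and Petrotou}, Algebr. Comb. \textbf{6} (2023); arXiv:2204.07758.

\bibitem[KN09]{KN} M.~Kubitzke and E.~Nevo, \emph{The Lefschetz property for barycentric subdivisions of shellable complexes}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6151--6163.

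\bibitem[LS25]{LS} M.~Larson and A.~Stapledon, \emph{Complementary vectors of simplicial complexes}, arXiv:2504.20264.

\bibitem[Lee96]{Lee} C.~W.~Lee, \emph{P.L.-spheres, convex polytopes, and stress}, Discrete Comput. Geom. \textbf{15} (1996), 389--421.

\bibitem[MM14]{MM} N.~Matsuoka and S.~Murai, \emph{Uniformly Cohen-Macaulay simplicial complexes and almost Gorenstein* simplicial complexes}, arXiv:1405.7438.

\bibitem[MY14]{MY} S.~Murai and K.~Yanagawa, \emph{Squarefree $P$-modules and the $\mathbf{cd}$-index}, Adv. Math. \textbf{265} (2014); arXiv:1310.3888.

\bibitem[NS09]{NS} I.~Novik and E.~Swartz, \emph{Socles of Buchsbaum modules, complexes and posets}, Adv. Math. \textbf{222} (2009), 2059--2084.

\bibitem[PP20]{PP} S.~A.~Papadakis and V.~Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem[Sta96]{Stanley} R.~P.~Stanley, \emph{Combinatorics and commutative algebra}, second ed., Progress in Mathematics 41, Birkh\"auser, Boston, 1996.

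\end{thebibliography}
}

\end{document}
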